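\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Si}{\mathbb S}

\begin{document}

\title[Pretorsion theories in topological spaces]{The classification of pretorsion theories in topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pretorsion theories in the category of topological spaces. Apart from two elementary families, all of them come from a gauge, that is, a functorial notion of bounded ultrafilter which is locally stable under closures. The connectednesses of Arhangel'ski\u{\i} and Wiegandt are the case in which the trivial objects are the discrete spaces. The compactly generated weak Hausdorff spaces are the trivial objects of another theory. We also determine the theories whose torsion and torsion-free functors commute.
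\end{abstract}

\maketitle

\section*{Introduction}

A pretorsion theory \cite{FF,FFG} is a pair $(\cT,\cF)$ of subcategories of an arbitrary category that behaves like one of Dickson's torsion theories \cite{D}, with the class $\cZ=\cT\cap\cF$ of \emph{trivial objects} in the role of the zero object. Borceux, Campanini and Gran \cite{BCG} proved that in a lextensive category, under closure hypotheses, such a pair can be turned into an ordinary torsion theory in a universal way. Similar \emph{stable categories} were later built in other settings \cite{BC,CF}. These constructions take a pretorsion theory as their input, and much less is known about what the possible inputs are. There are three in the category of sets \cite[Example~2.3]{BCG}. For the category $\Top$ of topological spaces, \cite{BCG} records two examples from \cite{FFG}: partition spaces with $T_0$-spaces, and sums of connected spaces with totally disconnected spaces. It ends by pointing to the older theory of connectednesses \cite{AW,CT} as a related subject. The general descriptions of non-pointed torsion theories in \cite{GJ,MM,GrJ} either make additional exactness assumptions or reformulate the definition, and they do not say which pairs occur in $\Top$.

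What, then, are the pretorsion theories in $\Top$, and do they go beyond connectedness? This paper answers both questions. A \emph{gauge} $\Gamma$ selects in every space some ultrafilters, called bounded, in a functorial way. Its main axiom asks that a bounded convergent ultrafilter live on a locally closed set in which all convergent ultrafilters are bounded. For example, one may call an ultrafilter bounded if it contains a closed separable subspace, or a connected component, or the closure of a compact set. A \emph{$\Gamma$-refinement} of a space is a finer topology in which the bounded ultrafilters keep their limits. We prove (Theorem~\ref{main}) that the pretorsion theories in $\Top$ are exactly the following pairs:
\begin{enumerate}
\item[(a)] $(\cT,\Top)$, where $\cT$ is coreflective;
\item[(b)] $(\cT,\Top_0)$, where $\cT$ is coreflective and contains a non-discrete space;
\item[(c)] $(\cT,\cF)$, where, for some gauge $\Gamma$, the class $\cF$ is epireflective and contains every space having a $\Gamma$-refinement in $\cF$, and $\cT$ consists of the spaces whose reflection lies in a subcategory $\cZ\subseteq\cF$ satisfying three explicit closure conditions.
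\end{enumerate}
Once the gauge is chosen, $\cF$ and $\cZ$ can be generated by arbitrary classes of spaces, and no exactness remains to be checked. The answer is a parametrization and not a list. This cannot be avoided, since every coreflective and every epireflective subcategory of $\Top$ occurs in some pretorsion theory.

The theories in (c) whose two functors commute are precisely those given by the smallest choice of $\cZ$ (Theorem~\ref{commutative}), and we exhibit one whose functors do not commute. There is also a gap: unless $\cF$ is $\Top$ or $\Top_0$, either all torsion spaces are sums of connected spaces or all sequential spaces are torsion (Theorem~\ref{gap}). The connectednesses of \cite{AW} turn out to be the theories whose trivial objects are the discrete spaces, and there is a proper class of other non-degenerate theories. One of these has as its trivial objects the compactly generated weak Hausdorff spaces used in algebraic topology. By contrast, the compactly generated $T_1$-spaces are not the trivial objects of any theory.

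The main difficulty is to extract a gauge from an arbitrary pretorsion theory. We call an ultrafilter bounded when a freely adjoined limit of it survives the torsion functor. If these ultrafilters violated the main axiom, we could use the failure of quotient maps to be stable under pullback to show that every space is torsion.

\section{Preliminary notions}

Subcategories are full and replete. \emph{Maps} are continuous, while \emph{functions} need not be. We write $\Top_0$ and $\Top_1$ for the categories of $T_0$-spaces and $T_1$-spaces, $\Si$ for the Sierpi\'nski space, and $D_2$ and $I_2$ for the discrete and indiscrete spaces with two points. Two points are \emph{indistinguishable} if they have the same neighbourhoods. If two functions into a space take indistinguishable values at every point, then one is continuous if and only if the other is.

We use the following standard facts \cite{H1}. A subcategory of $\Top$ is epireflective if and only if it is closed under products and subspaces, and the units are then surjective. A coreflective subcategory is closed under sums and quotients. Unless it is $\{\emptyset\}$, it contains the discrete spaces and its counits are bijective, so the coreflection of $X$ is a finer topology on $X$. We also recall that if $q\colon Y\to Q$ is a quotient map and $L\subseteq Q$ is locally closed, then $q^{-1}(L)\to L$ is a quotient map.

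An ultrafilter on a subset is identified with the ultrafilter it generates on the whole set. A \emph{convergence} of a space $X$ is a pair $(u,y)$, where $u$ is an ultrafilter converging to $y$. Any family $\cE$ of pairs consisting of an ultrafilter and a point of a set \emph{generates} a topology, namely the finest one in which they are convergences. A set $A$ is closed in this topology if and only if
\[
(u,y)\in\cE \text{ and } A\in u\quad\Longrightarrow\quad y\in A .
\]
A function defined on the resulting space is continuous if and only if it sends the members of $\cE$ to convergences. Every topology is generated by the family of all its convergences.

For an ultrafilter $u$ on a space $X$, we let $X_u$ be the set $X\sqcup\{\infty\}$ with the topology generated by the convergences of $X$ and by $(u,\infty)$. It contains $X$ as an open subspace. A map $g\colon X\to Y$ extends to a map $X_u\to Y_{g(u)}$. If $u$ converges to $y$, then $\infty\mapsto y$ defines a retraction $X_u\to X$. Every space is a quotient of a sum of spaces $J_w$ with $J$ discrete, with one summand for each of its convergences.

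\section{Basics on pretorsion theories in $\Top$}

Let $\cT$ and $\cF$ be subcategories of $\Top$ and put $\cZ=\cT\cap\cF$. A map is \emph{trivial} if it factors through a space in $\cZ$. A \emph{$\cZ$-kernel} of $g$ is a universal map $k$ such that $gk$ is trivial, and \emph{$\cZ$-cokernels} are defined dually. The pair $(\cT,\cF)$ is a \emph{pretorsion theory} if every map from a space in $\cT$ to a space in $\cF$ is trivial, and every space $X$ admits a sequence
\[
\xymatrix{tX\ar[r]^-{\varepsilon}&X\ar[r]^-{\eta}&fX}
\]
with $tX\in\cT$ and $fX\in\cF$, in which $\varepsilon$ is the $\cZ$-kernel of $\eta$ and $\eta$ is the $\cZ$-cokernel of $\varepsilon$. The next lemma collects results from \cite[Section~3]{FFG} and \cite[Lemmas~2.3 and~2.4]{GrJ}.

\begin{lem}\label{squares}
In a pretorsion theory, $\cT$ is coreflective with coreflector $t$, and $\cF$ is epireflective with reflector $f$. The spaces $tfX$ and $ftX$ lie in $\cZ$. Of the two squares
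\[
\xymatrix{tX\ar[r]^-{t\eta}\ar[d]_{\varepsilon}&tfX\ar[d]^{\varepsilon}&&tX\ar[r]^-{\eta}\ar[d]_{\varepsilon}&ftX\ar[d]^{f\varepsilon}\\
X\ar[r]_-{\eta}&fX&&X\ar[r]_-{\eta}&fX}
\]
the first is a pullback and the second is a pushout. In particular, $X\in\cT$ if and only if $fX\in\cT$, and $X\in\cF$ if and only if $tX\in\cF$.
\end{lem}

The map $t\eta$ induces a comparison $\zeta_X\colon ftX\to tfX$. We call the theory \emph{commutative} if every $\zeta_X$ is a homeomorphism.

For an epireflective subcategory $\cF$ with reflector $f$, and for $\cZ\subseteq\cF$, we write $f^{-1}\cZ=\{X\mid fX\in\cZ\}$.

\begin{lem}\label{verify}
Let $\cF$ be epireflective, and let $\cZ$ be coreflective in $\cF$, with coreflector $z$ and bijective counits. Suppose that, for every space $X$, the pullback $P=X\times_{fX}zfX$ satisfies $fP\in\cZ$, and the induced map from the pushout $X+_PfP$ to $fX$ is a homeomorphism. Then $(f^{-1}\cZ,\cF)$ is a pretorsion theory with trivial objects $\cZ$, and $tX=P$.
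\end{lem}

\begin{proof}
Clearly $f^{-1}\cZ\cap\cF=\cZ$, and a map from $W\in f^{-1}\cZ$ to a space in $\cF$ factors through $fW\in\cZ$. A map into $fX$ is trivial if and only if it factors through $zfX$, so the injective map $P\to X$ is the $\cZ$-kernel of $\eta$. A map out of $P$ is trivial if and only if it factors through $fP$, so the surjective map $\eta$ is the $\cZ$-cokernel of $P\to X$.
\end{proof}

\begin{prop}\label{elementary}
\begin{enumerate}
\item $(\cT,\Top)$ is a pretorsion theory if and only if $\cT$ is coreflective.
\item Let $(\cT,\cF)$ be a pretorsion theory with $\cF\neq\Top$. Then $\cT$ contains all indiscrete spaces. If $\Si\in\cF$, then $\cF=\Top_0$. If $\cT\neq\Top$, then $\cF$ contains all zero-dimensional Hausdorff spaces.
\item $(\cT,\Top_0)$ is a pretorsion theory if and only if $\cT$ is coreflective and contains a non-discrete space.
\end{enumerate}
\end{prop}

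\begin{proof}
$(1)$ Use the sequence $tX\to X=X$.

$(2)$ We begin with two observations. If an epireflective subcategory contains a non-indiscrete space, then it contains $D_2$ or $\Si$. Since $D_2\subseteq\Si\times\Si$, it then contains all zero-dimensional Hausdorff spaces. If a coreflective subcategory contains a non-discrete space, then it contains $\Si$ or $I_2$, as a quotient of that space. Since $I_2$ is a quotient of $\Si+\Si$, it then contains all indiscrete spaces.

Suppose that all spaces in $\cT$ are discrete. If $\cT=\{\emptyset\}$, or if $\cF$ contains a non-indiscrete space, then $tX\in\cF$ for all $X$, and so $\cF=\Top$. Otherwise $tfX$ is both discrete and indiscrete. Then $fX$ has at most one point, and every space $X$ lies in $\cT$. Both conclusions are absurd, so $\cT$ contains all indiscrete spaces.

If $\Si\in\cF$, then $\Top_0\subseteq\cF$. A strictly larger $\cF$ would contain $I_2$, and hence every space. Finally, if $\cF$ consists of indiscrete spaces, then $fX\in\cT$ for all $X$, so that $\cT=\Top$.

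$(3)$ Necessity follows from $(2)$. Conversely, let $\cT$ be coreflective with $I_2\in\cT$, and put $\cZ=\cT\cap\Top_0$ and $z=t$. The $T_0$-reflection $X\to fX$ is a quotient map, and $X$ has the final topology for its sections together with the maps $I_2\to X$. Hence $\cT=f^{-1}\cZ$. The space $P$ of Lemma~\ref{verify} has the initial topology for the surjection $P\to tfX$. Therefore $fP=tfX$ and $X+_PfP=fX$.
\end{proof}

\section{Gauges and their pretorsion theories}\label{sec_gauges}

Suppose that for every space $X$ we are given a set $\Gamma(X)$ of ultrafilters on $X$, which we call \emph{bounded}. A convergence $(u,y)$ is bounded if $u$ is. A locally closed set $K\subseteq X$ is \emph{bounded} if every ultrafilter that contains $K$ and converges to a point of $K$ is bounded. We write $rX$ for the set $X$ with the topology generated by the bounded convergences.

\begin{defn}
The assignment $\Gamma$ is a \emph{gauge} if:
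\begin{enumerate}
\item[(G1)] maps send bounded ultrafilters to bounded ultrafilters;
\item[(G2)] for every bounded convergence $(u,y)$ there is a bounded locally closed set $K$ with $y\in K\in u$;
\item[(G3)] every convergent bounded ultrafilter of $X$ is bounded in $rX$.
\end{enumerate}
A \emph{$\Gamma$-refinement} of $X$ is a space $X'$ on the same set such that the identity functions $rX\to X'\to X$ are continuous.
\end{defn}

By (G1), $r$ is a functor. A $\Gamma$-refinement $X'$ induces the same topology as $X$ on every bounded locally closed subset of $X$, since all convergences inside such a set hold in $X'$. By (G1) and (G3), the spaces $X$ and $X'$ have the same bounded convergences, so $rX'=rX$.

\begin{defn}
An epireflective subcategory $\cF$ is \emph{$\Gamma$-local} if it contains every space that has a $\Gamma$-refinement in $\cF$. A subcategory $\cZ\subseteq\cF$ is then \emph{$\Gamma$-admissible} if:
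\begin{enumerate}
\item[(Z1)] $\cZ$ is closed under colimits in $\cF$;
\item[(Z2)] $frV\in\cZ$ for every $V\in\cF$;
\item[(Z3)] if $V\in\cZ$ and $V'\in\cF$ is a $\Gamma$-refinement of $V$, then $V'\in\cZ$.
\end{enumerate}
\end{defn}

These are closure conditions. Thus any class of spaces generates a $\Gamma$-local subcategory $\cF$, and any subclass of $\cF$ generates a $\Gamma$-admissible subcategory.

\begin{thm}\label{sufficient}
Let $\Gamma$ be a gauge, $\cF$ a $\Gamma$-local subcategory, and $\cZ\subseteq\cF$ a $\Gamma$-admissible subcategory. Then $(f^{-1}\cZ,\cF)$ is a pretorsion theory with trivial objects $\cZ$. For every space $X$, the space $tX$ is a $\Gamma$-refinement of $X$, and $\zeta_X$ exhibits $ftX$ as a $\Gamma$-refinement of $tfX$.
\end{thm}

\begin{proof}
We first construct the coreflector $z$. The one-point space lies in $\cZ$ by (Z2). Given $V\in\cF$, let $V'$ be $V$ with the final topology for all maps from spaces in $\cZ$. A set of these maps suffices to induce it. So $V'$ is the coequalizer of two maps from a discrete space to a sum of spaces in $\cZ$, and $zV:=fV'$ lies in $\cZ$ by (Z1). In the factorization $V'\to zV\to V$ the first map is surjective and the composite is bijective, so both maps are bijective. Hence $zV$ is the coreflection of $V$. By (Z2) the map $rV\to V$ factors through $zV$, which is therefore a $\Gamma$-refinement of $V$.

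Now let $X$ be any space and put
\[
R=fX,\qquad P=X\times_RzR,\qquad Q=X+_PfP .
\]
By (G1), $P$ is a $\Gamma$-refinement of $X$. As $P\to X$ is bijective, so is $fP\to Q$, and we regard $fP$ as a finer topology on $Q$. Let $h\colon Q\to R$ be the induced map.

We claim that $fP$ is a $\Gamma$-refinement of $Q$. Let $(u,y)$ be a bounded convergence of $Q$. By (G1) and (G2), there is a bounded locally closed set $K\subseteq R$ with $h(y)\in K\in h(u)$. The spaces $R$ and $zR$ agree on $K$, so $X$ and $P$ agree on $\eta^{-1}(K)$. Hence $\eta^{-1}(K)$, as a subspace of $X$, maps continuously to $fP$. The quotient map $X+fP\to Q$ remains a quotient map over the locally closed set $L=h^{-1}(K)$. It follows that $Q$ and $fP$ agree on $L$. Since $y\in L\in u$, the ultrafilter $u$ converges to $y$ in $fP$. This proves the claim.

As $\cF$ is $\Gamma$-local, we get $Q\in\cF$. The map $X\to Q$ is a pushout of $P\to fP$, so it is inverted by $f$. Therefore $h$ is a homeomorphism. Thus $fP$ is a $\Gamma$-refinement of $R$. It is finer than $zR$, so it is also a $\Gamma$-refinement of $zR$. By (Z3) we have $fP\in\cZ$, and Lemma~\ref{verify} applies.
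\end{proof}

\begin{prop}\label{smallest}
Let $\cF$ be $\Gamma$-local, and let $\cZ_\Gamma$ be the class of the spaces in $\cF$ that have no $\Gamma$-refinement in $\cF$ other than themselves. Then $\cZ_\Gamma=\{V\in\cF\mid frV=V\}$ is the smallest $\Gamma$-admissible subcategory of $\cF$, and the theory $(f^{-1}\cZ_\Gamma,\cF)$ is commutative.
\end{prop}

\begin{proof}
For $V\in\cF$, both maps in $rV\to frV\to V$ are bijective, and $frV$ is the finest $\Gamma$-refinement of $V$ in $\cF$. This gives the formula for $\cZ_\Gamma$. Since $rfrV=rV$, we have $frV\in\cZ_\Gamma$. As $r$ is a functor, $fr$ is a coreflector of $\cF$ onto $\cZ_\Gamma$. So (Z1) and (Z2) hold, and (Z3) is obvious. Minimality follows from (Z2), and commutativity from the last assertion of Theorem~\ref{sufficient}.
\end{proof}

\section{Properties of the torsion functor}\label{sec_traces}

Throughout this section $(\cT,\cF)$ is a pretorsion theory such that
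\[
\Si\notin\cF\qquad\text{and}\qquad\cT\neq\Top .
\]
By Proposition~\ref{elementary}, $\cT$ contains the indiscrete spaces and $\cF$ contains the zero-dimensional Hausdorff spaces. Since $\Si\notin\cF$, in a space of $\cF$ a point is indistinguishable from every point of its closure. In particular $f\Si$ is indiscrete, so $\Si\in\cT$.

A convergence of a space $V$ is \emph{visible} if it is a convergence of $tV$. Maps send visible convergences to visible convergences.

\begin{defn}
Let $\cE$ be a family of convergences generating the topology of $V$. The \emph{trace} of $\cE$ is the set $V$ with the topology generated by the visible members of $\cE$.
\end{defn}

A trace is finer than $tV$, and it depends on the family $\cE$. The next two lemmas show that it cannot be much finer.

\begin{lem}\label{trace}
Let $\Theta$ be the trace of a family $\cE$ generating $V$.
\begin{enumerate}
\item $\Theta\in\cT$.
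\item If $\Theta\in\cF$, then $V\in\cF$.
\item If the theory is commutative, then $\eta_\Theta$ is continuous as a function $tV\to f\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the set $V\sqcup\cE$ with the following topology. The points of $V$ are isolated, and a point $c=(u,y)\in\cE$ has the basic neighbourhoods $\{c,y\}\cup U$ with $U\in u$. Define $q\colon X\to V$ by $q(v)=v$ for $v\in V$ and $q(u,y)=y$. Since $\cE$ generates $V$, this is a quotient map. Let $s\colon V\to X$ be the inclusion function.

Every $x\in X$ lies in the closure of the point $sq(x)$. Hence $\eta_X$ and $\eta_Xsq$ take indistinguishable values, and $\eta_Xsq$ is continuous. As $q$ is a quotient map, so that continuity can be tested after composing with it, the function
\[
h=\eta_Xs\colon V\to fX
\]
is continuous.

Put $P=X\times_VtV$, regarded as a topology on $X$. The composite of $q\colon P\to tV$ and $th\colon tV\to tfX$ is continuous. Points that are indistinguishable in $fX$ remain so in $tfX$, because $I_2\in\cT$. Therefore $\eta_X$ is continuous as a function $P\to tfX$. By the pullback of Lemma~\ref{squares}, the identity $P\to tX$ is continuous. Its inverse is continuous by the functoriality of $t$. Thus $P=tX$.

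In $P$, a point $c=(u,y)$ has the basic neighbourhoods $\{c,y\}\cup(U\cap O)$, where $U\in u$ and $O$ is a neighbourhood of $y$ in $tV$. If $c$ is visible, these are its neighbourhoods in $X$. If not, $\{c,y\}$ is one of them. Consequently $q\colon tX\to\Theta$ is a quotient map. This proves $(1)$.

$(2)$ If $\Theta\in\cF$, then $q\colon tX\to\Theta$ factors through $ftX$. By the pushout of Lemma~\ref{squares}, the map $q\colon X\to V$ factors as $q'\eta_X$. Then $q'h=qs=1_V$, so $V$ is a retract of $fX$.

$(3)$ The function in question is the composite of $th\colon tV\to tfX$, the inverse of $\zeta_X$, and $fq\colon ftX\to f\Theta$.
\end{proof}

\begin{lem}\label{clopen}
Every clopen subset of a trace of $V$ is clopen in $tV$.
\end{lem}

\begin{proof}
Let $A$ be clopen in the trace of $\cE$ but not in $tV$. After replacing $A$ by its complement if necessary, there is a visible convergence $(u,y)$ with $A\in u$ and $y\notin A$. We show that $J_w\in\cT$ for every ultrafilter $w$ on a discrete space $J$. This contradicts $\cT\neq\Top$.

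Let $V^*$ be the quotient of $J\times V$ obtained by identifying all the points $(j,y)$ to one point, still called $y$. Write $A_j$ and $u_j$ for the copies of $A$ and $u$, and put
\[
u^*=\bigl\{M\subseteq V^*\bigm|\{j\mid M\in u_j\}\in w\bigr\}.
\]
Each $u_j$ converges to $y$ in $tV^*$, and therefore so does $u^*$. The copies of the members of $\cE$, together with $(u^*,y)$, generate $V^*$. Let $\Theta^*$ be the trace of this family.

Define $\varphi\colon\Theta^*\to J_w$ by sending $A_j$ to $j$ and all other points to $\infty$. Suppose that a copy of $(v,x)\in\cE$ is visible. Then $(v,x)$ is visible, as one sees from the folding map $V^*\to V$. Hence $A\in v$ if and only if $x\in A$, and $\varphi$ sends the copy of $v$ to the principal ultrafilter at the image of the copy of $x$. Moreover, $\varphi$ sends $(u^*,y)$ to $(w,\infty)$. So $\varphi$ is continuous. It is a quotient map, since it is surjective and $(w,\infty)$ generates $J_w$. By Lemma~\ref{trace}(1), $J_w\in\cT$.
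\end{proof}

We now define the candidate for a gauge. It depends only on $\cT$.

\begin{defn}\label{canonical}
$\Gamma_\cT(V)$ is the set of the ultrafilters $u$ on $V$ such that the convergence $(u,\infty)$ of $V_u$ is visible.
\end{defn}

Until the end of this section, the word ``bounded'' and the symbol $r$ refer to $\Gamma_\cT$. The maps $V_u\to Y_{g(u)}$ show that (G1) holds. The retractions $V_u\to V$ show that bounded convergences are visible, so $rV$ is finer than $tV$. Principal ultrafilters are bounded, because $\Si\in\cT$. The following result is the central step of the classification.

\begin{prop}\label{key}
$\Gamma_\cT$ satisfies (G2).
\end{prop}

\begin{proof}
Let $(u,y)$ be a bounded convergence of $V$. Consider the set $D$ of triples $d=(U,O,n)$, where $U\in u$, $O$ is an open neighbourhood of $y$, and $n\in\mathbb N$. It is directed by reverse inclusion in the first two entries and by the usual order in the third. The set $K_d=\overline U\cap O$ is locally closed, and $y\in K_d\in u$. Suppose that no $K_d$ is bounded. For each $d$, choose an unbounded convergence $(v_d,y_d)$ with $y_d\in K_d\in v_d$. For each $x\in K_d$, choose an ultrafilter $u_{d,x}$ that contains $U$ and converges to $x$.

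Form a set $V^\sharp$ by adding to $V$ new points $a_{d,x}$ (for $d\in D$ and $x\in K_d$), new points $b_d$ (for $d\in D$), and one more point $c$. Give it the topology generated by the family $\cE$ consisting of:
\begin{enumerate}
\item[(i)] all convergences of $V$;
\item[(ii)] the pairs $(u_{d,x},a_{d,x})$;
\item[(iii)] the pairs $(v_d',b_d)$, where $v_d'$ is the image of $v_d$ under $x\mapsto a_{d,x}$;
\item[(iv)] the pair $(w,c)$, where $w$ is an ultrafilter on the points $b_d$ that contains all tails of $D$.
\end{enumerate}
The ultrafilter $w$ is not principal, since $D$ has no greatest element.

Define $\pi\colon V^\sharp\to V$ to be the identity on $V$ and
\[
\pi(a_{d,x})=x,\qquad \pi(b_d)=y_d,\qquad \pi(c)=y.
\]
It preserves the convergences (i), (ii) and (iii). It preserves (iv) because $y_d\in O$ for $d=(U,O,n)$. Now fix $d$, and change the value of $\pi$ at the single point $b_d$ to $\infty$. Since $w$ is not principal, this gives a map $V^\sharp\to V_{v_d}$. It sends $(v_d',b_d)$ to $(v_d,\infty)$, which is not visible. So none of the convergences (iii) is visible. The set
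\[
A=V\cup\{a_{d,x}\mid d\in D,\ x\in K_d\}
\]
is therefore clopen in the trace of $\cE$. By Lemma~\ref{clopen}, it is closed in $tV^\sharp$.

On the other hand, $u$ converges to $c$ in $V^\sharp$. Indeed, let $M$ be an open set containing $c$, and let $U_0\in u$. By (iv), $M$ contains some $b_d$ with $d=(U,O,n)$ and $U\subseteq U_0$. By (iii) it contains some $a_{d,x}$, and by (ii) it meets $U$. So $M$ meets every member of $u$, which means that $M\in u$. Hence $\infty\mapsto c$ defines a map $V_u\to V^\sharp$. Since $u$ is bounded, $(u,c)$ is visible. But $A\in u$ and $c\notin A$, a contradiction.
\end{proof}

\begin{prop}\label{interval}
Let $V'$ be a space on the set $V$ such that the identity functions $rV\to V'\to tV$ are continuous.
\begin{enumerate}
\item $V'\in\cT$, and $V'$ has the same clopen sets as $tV$.
\item If $V'\in\cF$, then $V\in\cF$.
\item Every convergent bounded ultrafilter of $V$ is bounded in $V'$.
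\item If the theory is commutative, then $\eta_{V'}$ is continuous as a function $tV\to fV'$.
\end{enumerate}
\end{prop}

\begin{proof}
For each unbounded convergence $c=(u,y)$ of $V$, take a countably infinite set $E_c$ of new points and a non-principal ultrafilter $w_c$ on $E_c$. Let $E$ be the disjoint union of the sets $E_c$. Give $V^\flat=V\sqcup E$ the topology generated by the family $\cE$ consisting of:
\begin{enumerate}
\item[(i)] all convergences of $V'$;
\item[(ii)] the pairs $(u,e)$, for $c=(u,y)$ unbounded and $e\in E_c$;
\item[(iii)] the pairs $(w_c,y)$, for $c=(u,y)$ unbounded.
\end{enumerate}
The inclusion $V\to V^\flat$ is continuous: a bounded convergence of $V$ occurs in (i), and an unbounded one follows from (ii) and (iii). It has a retraction $\pi$, which sends $E_c$ to $y$ for $c=(u,y)$.

The convergences (i) are visible, since $V'\to tV\to tV^\flat$ is continuous. Changing the value of $\pi$ at one point $e\in E_c$ to $\infty$ gives a map $V^\flat\to V_u$. So none of the convergences (ii) is visible. The trace $\Theta$ of $\cE$ is thus generated by (i) and by some of the convergences (iii). In particular $\pi\colon\Theta\to V'$ is continuous, and $V'$ is a retract of $\Theta$.

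$(1)$ By Lemma~\ref{trace}(1), $V'\in\cT$. If $A$ is clopen in $V'$, then $\pi^{-1}(A)$ is clopen in $\Theta$. By Lemma~\ref{clopen} it is clopen in $tV^\flat$, so $A$ is clopen in $tV$.

$(2)$ Let $\kappa\colon\Theta\to N$ be the quotient map that collapses $V$ to a point. The space $N$ is $T_1$, and the points of $E$ are isolated in it. So $N$ is zero-dimensional and Hausdorff, and $N\in\cF$. We check that the injective map $(\pi,\kappa)\colon\Theta\to V'\times N$ is an embedding. This is clear at the points of $E$. Let $M$ be open in $\Theta$, and put $O=M\cap V$. The set $M'=V\cup M\cup(E\setminus\pi^{-1}(O))$ is open and $\kappa$-saturated, and
\[
O\subseteq M'\cap\pi^{-1}(O)\subseteq M .
\]
This settles the points of $V$. Thus $V'\in\cF$ implies $\Theta\in\cF$. By Lemma~\ref{trace}(2) we get $V^\flat\in\cF$, and hence $V\in\cF$.

$(3)$ Let $u$ be convergent and bounded in $V$. The family $\cE\cup\{(u,\infty)\}$ generates $(V^\flat)_u$. Since $V^\flat$ is a retract of this space, the same members of $\cE$ are visible as before. The convergence $(u,\infty)$ is visible by (G1). The trace is therefore $\Theta_u$, and it lies in $\cT$. So does its retract $V'_u$, which shows that $u$ is bounded in $V'$.

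$(4)$ Compose $tV\to tV^\flat$, the map $tV^\flat\to f\Theta$ of Lemma~\ref{trace}(3), and $f\pi$.
\end{proof}

\section{The classification}

For $\cT=\Top$, Definition~\ref{canonical} declares all ultrafilters bounded. This is a gauge with $rX=X$. Every epireflective subcategory $\cF$ is local for it, and $\cZ_{\Gamma_\cT}=\cF$.

\begin{thm}\label{main}
A pair $(\cT,\cF)$ of subcategories of $\Top$ is a pretorsion theory if and only if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\cF=\Top$, and $\cT$ is coreflective;
\item[(b)] $\cF=\Top_0$, and $\cT$ is coreflective and contains a non-discrete space;
\item[(c)] there is a gauge $\Gamma$ such that $\cF$ is $\Gamma$-local and $\cT=f^{-1}\cZ$ for a $\Gamma$-admissible subcategory $\cZ\subseteq\cF$.
\end{enumerate}
If $(\cT,\cF)$ is a pretorsion theory with $\Si\notin\cF$, then (c) holds with $\Gamma=\Gamma_\cT$ and $\cZ=\cT\cap\cF$, and $\Gamma_\cT$ is the largest gauge for which (c) holds.
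\end{thm}

\begin{proof}
The conditions are sufficient by Proposition~\ref{elementary} and Theorem~\ref{sufficient}. Conversely, let $(\cT,\cF)$ be a pretorsion theory. If $\Si\in\cF$, then (a) or (b) holds by Proposition~\ref{elementary}. The case $\cT=\Top$ was treated above. So we may use the results of Section~\ref{sec_traces}.

The assignment $\Gamma=\Gamma_\cT$ satisfies (G1). It satisfies (G2) by Proposition~\ref{key}, and (G3) by Proposition~\ref{interval}(3) with $V'=rV$. Moreover $rV\in\cT$ by Proposition~\ref{interval}(1).

Let $V''\in\cF$ be a $\Gamma$-refinement of $V$. Then $V'=tV''$ lies in $\cF$. The identity functions $rV\to V'\to tV$ are continuous, the first because $rV\in\cT$. By Proposition~\ref{interval}(2), $V\in\cF$. Thus $\cF$ is $\Gamma$-local.

Put $\cZ=\cT\cap\cF$, so that $\cT=f^{-1}\cZ$ by Lemma~\ref{squares}. The class $\cT$ is closed under colimits and under $f$, and it contains the spaces $rV$. This gives (Z1) and (Z2). Condition (Z3) is Proposition~\ref{interval}(1) for a space with $V=tV$.

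Finally, suppose that (c) holds for a gauge $\Gamma'$, and let $u\in\Gamma'(V)$. Then $(u,\infty)$ is a $\Gamma'$-bounded convergence of $V_u$. It is visible by Theorem~\ref{sufficient}, so $u\in\Gamma_\cT(V)$.
\end{proof}

For commutative theories the parameter $\cZ$ disappears.

\begin{thm}\label{commutative}
Let $(\cT,\cF)$ be a pretorsion theory with $\Si\notin\cF$. It is commutative if and only if $\cT=f^{-1}\cZ_\Gamma$ for some gauge $\Gamma$ such that $\cF$ is $\Gamma$-local. In any case, $f^{-1}\cZ_{\Gamma_\cT}$ is the largest class $\cT'\subseteq\cT$ such that $(\cT',\cF)$ is a commutative pretorsion theory.
\end{thm}

\begin{proof}
One implication is Proposition~\ref{smallest}. For the other, we may assume $\cT\neq\Top$, and we take $\Gamma=\Gamma_\cT$. Let $V\in\cT\cap\cF$. Proposition~\ref{interval}(4) with $V'=rV$ shows that the bijection $frV\to V$ has a continuous inverse. So $\cT\cap\cF\subseteq\cZ_\Gamma$, and equality holds by the minimality of $\cZ_\Gamma$.

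For the last assertion, Proposition~\ref{smallest} shows that $f^{-1}\cZ_{\Gamma_\cT}$ is such a class. If $\cT'$ is another one, then $\Gamma_{\cT'}\subseteq\Gamma_\cT$. Every $\Gamma_\cT$-refinement is then a $\Gamma_{\cT'}$-refinement, so $\cT'\cap\cF=\cZ_{\Gamma_{\cT'}}\subseteq\cZ_{\Gamma_\cT}$.
\end{proof}

We write $\omega+1$ for the convergent sequence.

\begin{thm}\label{gap}
Let $(\cT,\cF)$ be a pretorsion theory with $\Si\notin\cF$. Then either every space in $\cT$ is a sum of connected spaces, or every ultrafilter on $\omega+1$ is $\Gamma_\cT$-bounded. In the second case $\cT$ contains all sequential spaces.
\end{thm}

\begin{proof}
We may assume $\cT\neq\Top$. Suppose that $W\in\cT$ is not a sum of connected spaces. Then it has a quasi-component $C$ that is not open. By Proposition~\ref{interval}(1), $C$ is not open in $rW$ either. So there is a bounded convergence $(u,y)$ with $y\in C\notin u$. Let $e\colon W\to D_2^J$ be the map given by all the clopen subsets of $W$. Then $e(u)$ is bounded, converges to $e(y)$, and is not principal. Apply (G2) and intersect with a small clopen neighbourhood of $e(y)$. We obtain an infinite compact set $L\subseteq D_2^J$ such that all ultrafilters on $L$ are bounded in $D_2^J$.

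For a suitable countable set $J_0\subseteq J$, the projection of $L$ to the Cantor space $D_2^{J_0}$ is infinite, and so it contains a copy of $\omega+1$. This copy is a retract of the Cantor space, being closed and non-empty. We thus have a map $D_2^J\to\omega+1$ that is surjective on $L$. By (G1), some non-principal ultrafilter on $\omega+1$ is bounded. By (G2), there is an infinite set $K\subseteq\omega$ such that all ultrafilters on $K$ are bounded. Now map $K$ bijectively onto $\omega$, and send all other points to the limit point. This is continuous, so every ultrafilter on $\omega+1$ is bounded. Hence $\omega+1=r(\omega+1)\in\cT$, and sequential spaces are quotients of sums of copies of $\omega+1$.
\end{proof}

\begin{cor}
If $(\cT,\cF)$ is a pretorsion theory and all spaces in $\cF$ are Hausdorff, then $\cT=\Top$.
\end{cor}

\begin{proof}
Otherwise some space $J_w$ with $J$ discrete is not in $\cT$, and $w$ is not principal since $\Si\in\cT$. The ultrafilter $w$ is unbounded in $J_w$, hence also in the non-Hausdorff space $V=(J_w)_w$, which retracts onto $J_w$. So $rV$ is discrete and lies in $\cF$. As $\cF$ is local, $V\in\cF$.
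\end{proof}

\section{Examples}

\subsection*{The gauge of a class of spaces}
Let $\cA$ be any class of spaces. An \emph{$\cA$-set} of $X$ is the closure of the image of a map $W\to X$ with $W\in\cA$. Let $\Gamma^\cA(X)$ consist of the ultrafilters that contain an $\cA$-set. Axiom (G1) is clear, and (G2) holds because $\cA$-sets are closed and bounded. A $\Gamma^\cA$-refinement of $X$ agrees with $X$ on every $\cA$-set. It therefore has the same $\cA$-sets, with the same topologies. This gives (G3).

For an epireflective subcategory $\cG$, let $\cF(\cA,\cG)$ be the class of the spaces all of whose $\cA$-sets lie in $\cG$. It is closed under subspaces and products, since an $\cA$-set of a product is a subspace of a product of $\cA$-sets. It is $\Gamma^\cA$-local by the previous paragraph. By Proposition~\ref{smallest}, every pair $(\cA,\cG)$ thus gives a commutative pretorsion theory.

For instance, let $\cA$ consist of the discrete spaces of cardinality at most an infinite cardinal $\lambda$, and let $\cG=\Top_1$. Then $\cF=\Top_1$, and the trivial objects are the $T_1$-spaces whose topology is determined by their closed subspaces of density at most $\lambda$. If $w$ is a uniform ultrafilter on an infinite discrete space $J$, then $J_w$ is trivial exactly when $|J|\leq\lambda$. So these theories form a proper class.

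\subsection*{Connectednesses and disconnectednesses}
Call a map \emph{constant} if it takes at most one value. A \emph{connectedness theory} \cite{AW} is a pair $(\cC,\cD)$ of classes of spaces with the following two properties: $\cC$ consists of the spaces from which every map to a member of $\cD$ is constant, and $\cD$ consists of the spaces to which every map from a member of $\cC$ is constant. Write $\Sigma\cC$ for the class of sums of members of $\cC$. The topological content of the next statement goes back to \cite{AW}. We include it to locate the classical theory within Theorem~\ref{main}.

\begin{prop}
The assignment $(\cC,\cD)\mapsto(\Sigma\cC,\cD)$ is a bijection between the connectedness theories with $\cC\neq\Top$ and the pretorsion theories whose trivial objects are the discrete spaces.
\end{prop}

\begin{proof}
Let $(\cT,\cF)$ be a pretorsion theory whose trivial objects are the discrete spaces. Let $\cC$ be the class of the spaces that have only constant maps to members of $\cF$. By Lemma~\ref{squares}, $tX$ is the sum of the fibres of $\eta_X$, and $ftX\to fX$ is bijective. A map from a fibre to a space in $\cF$ extends to $tX$, so it is constant. Hence the fibres lie in $\cC$. Conversely, if $W\in\cC$, then $fW$ has at most one point, so $W\in\cT$. Therefore $\cT=\Sigma\cC$. If $X$ receives only constant maps from members of $\cC$, then $tX$ is discrete, so $X\in\cF$. Thus $(\cC,\cF)$ is a connectedness theory, and $D_2\notin\cC$.

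Now let $(\cC,\cD)$ be a connectedness theory with $\cC\neq\Top$. The class $\cD$ is epireflective. It suffices to find a pretorsion theory with torsion-free class $\cD$ whose trivial objects are the discrete spaces. If $\Si\in\cD$, then $\cD$ is $\Top$ or $\Top_0$. In these cases we take for $\cT$ the discrete spaces or the sums of indiscrete spaces, respectively. If $\Si\notin\cD$, then also $I_2\notin\cD$, because there is a continuous bijection $\Si\to I_2$. So $\cD\subseteq\Top_1$, and $\cD=\cF(\cC,\cG)$, where $\cG$ consists of the spaces with at most one point. Since $\cC\neq\Top$, the class $\cD$ contains the discrete spaces. For the gauge $\Gamma=\Gamma^\cC$ and for $V\in\cD$, the space $rV$ is discrete. So $\cZ_\Gamma$ is the class of discrete spaces.
\end{proof}

The two topological examples of \cite{FFG,BCG} arise when $\cC$ consists of the indiscrete spaces and of the connected spaces, respectively.

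\subsection*{Compactly generated spaces}
A space $X$ is \emph{compactly generated} if it has the final topology for all maps from compact Hausdorff spaces. It is \emph{weak Hausdorff} if the image of every such map is closed, in which case these images are Hausdorff \cite[Section~2]{Mc}.

\begin{prop}
Let $\cF$ be the category of weak Hausdorff spaces, and let $\cT$ consist of the spaces whose weak Hausdorff reflection is compactly generated. Then $(\cT,\cF)$ is a commutative pretorsion theory, and its trivial objects are the compactly generated weak Hausdorff spaces. On the other hand, no pretorsion theory has as its trivial objects the compactly generated $T_1$-spaces, or the sequential $T_1$-spaces.
\end{prop}

\begin{proof}
Let $\cA$ be the class of compact Hausdorff spaces and $\cG$ the class of Hausdorff spaces. Then $\cF=\cF(\cA,\cG)$. For $V\in\cF$, the space $rV$ is the compactly generated coreflection of $V$, and it lies in $\cF$. The first assertion follows from Proposition~\ref{smallest}.

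Suppose that one of the other two classes is the class $\cZ$ of a pretorsion theory. Then $\omega+1$ is a torsion space, and so is its quotient $\Si$. Since $\Si\notin\cZ$, it is not torsion-free. Every cofinite space is sequential, and every $T_1$-space embeds in a product of cofinite spaces. So all $T_1$-spaces are torsion-free. Let $u$ be a non-principal ultrafilter on $\omega$, and consider the $T_1$-space $V=(\omega+1)_u$. By Theorem~\ref{gap} we have $V=rV$, so $V\in\cZ$.

However, $V$ is not compactly generated. The compact subsets of its open subspace $\omega\cup\{\infty\}$ are finite. Hence the preimage of $\{\infty\}$ under any map from a compact Hausdorff space is open, although $\{\infty\}$ is not open in $V$.
\end{proof}

\subsection*{A non-commutative theory}
It was shown in \cite{FFG} that $\zeta$ need not be invertible, by an example in the pentagon lattice. The same happens in $\Top$, so the parameter $\cZ$ in Theorem~\ref{main} cannot be dropped.

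Take $\cA=\{[0,1]\}$, $\Gamma=\Gamma^\cA$ and $\cF=\Top_1=\cF(\cA,\Top_1)$. Call \emph{pieces} of a space the classes of the smallest equivalence relation that identifies the points of each $\cA$-set. Let $\cZ$ consist of the $T_1$-spaces whose pieces are open. Sending a $T_1$-space to the sum of its pieces is a coreflector onto $\cZ$, so (Z1) holds. A $\Gamma$-refinement of $V$ has the same pieces as $V$, and these are open in $rV$. So (Z2) and (Z3) hold. We obtain a pretorsion theory in which $tV$ is the sum of the pieces of $V$ whenever $V$ is $T_1$.

Let $Y$ be the closed topologist's sine curve. Its two pieces are the graph and the limit segment. Choose a point $p$ of the graph, and a sequence $A$ in the graph, not containing $p$, that converges to a point $x$ of the segment. Glue countably many copies $Y_n$ of $Y$ at $p$. Give the resulting set $V$ the topology generated by the family $\cE$ consisting of the convergences of the copies and of one pair $(w,p)$, where $w$ is a non-principal ultrafilter on the points $x_n$. This is a $T_1$-space.

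Collapsing all copies but one to $p$ gives retractions $V\to Y_n$. So no $x_n$ lies in the piece of $p$, whereas $B=\bigcup_nA_n$ does. Hence $B$ is closed in the trace $\Theta$ of $\cE$. But $p$ lies in the closure of $B$ in $V$, and therefore also in $tV$. Since $f\Theta=\Theta$, Lemma~\ref{trace}(3) shows that the theory is not commutative.

\subsection*{Stable categories}
In every pretorsion theory in $\Top$, the classes $\cT$ and $\cF$ are closed under summands, since a non-empty summand is a retract. If $D_2\in\cF$, then $\cF$ is closed under binary sums, because $X+Y$ embeds in $X\times Y\times D_2$ for non-empty $X$ and $Y$. The construction and the universal property of the stable category \cite[Theorems~5.3 and~5.4]{BCG} then apply. This covers all the theories of Theorem~\ref{main} except two: the pairs $(\Top,\cF)$ in which $\cF$ consists of the indiscrete spaces, or of the spaces with at most one point. In these two, $\cZ$ is not closed under binary sums, although $\cT$ is closed under summands. So the closure of $\cZ$ under binary sums should be read as a hypothesis in \cite[Proposition~5.1]{BCG}.

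\begin{rem}
Describing coreflections of $\Top$ by functorial families of subsets or of limits is an old idea, found in Franklin's natural covers \cite{Fr} and Herrlich's limit operators \cite{H2}. Gauges are a variant of these notions, and what singles them out is axiom (G2). The degenerate theories $(\cT,\Top)$ and $(\Top,\cF)$ have analogues in every category; see for instance \cite{ZJ}. Finally, the torsion theories of \cite{GJ} require the trivial objects to be both reflective and coreflective. By a theorem of Kannan \cite{K}, no proper subcategory of $\Top$ has this property, so the greater generality of \cite{FF,FFG} is needed for the theories described here.
\end{rem}

\end{document}
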